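\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,float,algorithm,algpseudocode,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\capm}{\operatorname{cap}}
\newcommand{\tr}{\operatorname{tr}}

\title{Brouwer Fixed Points in Polynomial Time\\ after Random Rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
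Finding an approximate fixed point of a Lipschitz self-map of the $n$-dimensional Euclidean ball takes $2^{\Omega(n)}$ queries, even after a small random perturbation. We show that a random rotation of the input removes this exponential barrier for every map.

In our model an adversary chooses an $L$-Lipschitz map. Its output coordinates are split into $m$ blocks, and each block reads the input through its own uniformly random rotation. If the Jacobian is also $L$-Lipschitz, then $m=\mathrm{poly}(L/\eps)$ rotations suffice for a randomized homotopy method to find an $\eps$-approximate fixed point, or variational inequality solution, in time $\mathrm{poly}(L/\eps)\cdot n^3$. The number of oracle calls does not depend on $n$. With a single rotation and no smoothness assumption, $n^{O(L^2/\eps^2)}$ value queries suffice. Both algorithms succeed with probability $1-e^{-\sqrt n}$. Thus, at constant accuracy, no rotation-invariant distribution of $O(1)$-Lipschitz maps is hard in the query model. The second bound cannot be made polynomial in $1/\eps$: at accuracy $\Theta(1/n)$, one rotation still leaves $2^{\Omega(n)}$ queries necessary.
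\end{abstract}

\section{Introduction}

Brouwer's theorem guarantees a fixed point for every continuous map of the unit ball $\cB\subset\R^n$ to itself. Computing one is PPAD-complete~\cite{Pap94} and takes exponentially many queries~\cite{HPV89}. Rubinstein~\cite{Rub16} proved that $2^{\Omega(n)}$ queries are needed even when the Euclidean Lipschitz constant and the accuracy are both constants. Yet homotopy methods~\cite{KLY76,CMY78} are used successfully in practice, and one would like to know how special the hard instances are.

Attias, Dagan, Daskalakis, Yao and Zampetakis~\cite{ADDYZ} approached this through smoothed analysis. For randomly perturbed maps, they showed that cover-based search takes expected time $2^{O(n)}\log(1/\eps)$ and that the predictor--corrector homotopy takes time $2^{O(n)}/\eps$ with good probability. They also observed that the factor $2^{\Omega(n)}$ is unavoidable, because a solution of a slightly perturbed instance is an approximate solution of the original one. Hence \emph{no} uniformly small perturbation can lead to a polynomial bound.

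For two other path-following problems, polynomial bounds came from a different kind of randomness: the instance is arbitrary, and only its position relative to a symmetry group is random. For linear programming this is the sign-invariant model~\cite{AM85}. For complex polynomial systems it is the rigid model of Lairez~\cite{Lai20,BCL23}, in which each equation is moved by a random unitary map. Those analyses rely on convexity and on complex algebraic geometry, respectively. A general Brouwer instance has neither structure.

\begin{question}\label{q:1}
Does the exponential cost of fixed point computation survive when a worst-case map is put in random position?
\end{question}

\begin{question}\label{q:2}
Can a homotopy method solve such instances in time polynomial in the dimension, even when they have exponentially many solutions?
\end{question}

\paragraph{This Work.}
At every constant accuracy, we answer Question~\ref{q:1} in the negative and Question~\ref{q:2} in the affirmative, in the following sense.

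\begin{itemize}
\item \textbf{Polynomial Time via a Randomized Homotopy (Theorem~\ref{thm:time}).} For every smooth map, a number of independent rotations that does not grow with $n$ makes the problem solvable in polynomial time.
\item \textbf{Polynomially Many Queries after One Rotation (Theorem~\ref{thm:query}).} For every Lipschitz map, one rotation reduces the query complexity to a polynomial in $n$.
\item \textbf{Lower Bound (Theorem~\ref{thm:lower}).} One rotation does not help at accuracy $\Theta(1/n)$.
\end{itemize}

To our knowledge, these are the first polynomial bounds for Brouwer's problem in a random model whose base map is restricted only by regularity.

\subsection{Main Results}

Vector norms are Euclidean. For matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_F$ is the Frobenius norm. We write $J_f$ for the Jacobian of $f$ and $\Pi$ for the projection onto $\cB$.

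\begin{definition}[The two problems]
Let $F:\cB\to\R^n$ and $x\in\cB$. The point $x$ is an $\eps$-solution of the \emph{fixed point problem} (FP) if $\|F(x)-x\|\le\eps$. It is an $\eps$-solution of the \emph{variational inequality} (VI) if $\langle F(x),y-x\rangle\le\eps$ for all $y\in\cB$, that is, if $\|F(x)\|-\langle F(x),x\rangle\le\eps$.
\end{definition}

\begin{definition}[Rotated instance]\label{def:model}
Let $G:\cB\to\R^n$. Partition its output coordinates into $m$ blocks of sizes $1\le n_j\le 2n/m$, and write $G=(G_1,\dots,G_m)$. Let $Q_1,\dots,Q_m$ be independent and Haar distributed in $SO(n)$. The \emph{$m$-rotated instance} is
\[
F(x)=\bigl(G_1(Q_1x),\dots,G_m(Q_mx)\bigr).
\]
For $m=1$ this is $F=G\circ Q$. The algorithm knows the partition and has oracle access to $F$. It is given neither $G$ nor the rotations.
\end{definition}

Throughout, $L\ge1$ and $0<\eps\le1/2$.

\begin{assumption}[Bounded and Lipschitz]\label{as:lip}
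$G$ is $L$-Lipschitz and $\|G(x)\|\le L$ for all $x$. For FP we also assume $G(\cB)\subseteq\cB$.
\end{assumption}

\begin{assumption}[Smooth]\label{as:smooth}
$\|J_G(x)-J_G(y)\|\le L\|x-y\|$ for all $x,y$.
\end{assumption}

These are the regularity assumptions of~\cite{ADDYZ}. We make no assumption on densities.

\begin{theorem}[Polynomial time]\label{thm:time}
There is an absolute constant $\cC$ with the following property. Let $G$ satisfy Assumptions~\ref{as:lip} and~\ref{as:smooth}, and let $(L/\eps)^{\cC}\le m\le n^{1/3}$. A randomized algorithm finds an $\eps$-solution of FP or VI for the $m$-rotated instance with probability at least $1-e^{-\sqrt n}$. It evaluates $F$ and $J_F$ at most $m(L/\eps)^{\cC}$ times and runs in time $(L/\eps)^{\cC}n^3$.
\end{theorem}

Time is measured in real arithmetic, with a singular value decomposition counted as $O(n^3)$ operations. For $m>1$ the map $F$ need not send $\cB$ into itself. The theorem nevertheless produces an approximate fixed point of $F$, which is then also one of the self-map $\Pi\circ F$.

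\begin{theorem}[One rotation]\label{thm:query}
There is an absolute constant $\cC$ with the following property. Let $G$ satisfy Assumption~\ref{as:lip}, and let $n\ge(L/\eps)^{\cC}$. A randomized algorithm finds an $\eps$-solution of FP or VI for $G\circ Q$ with probability at least $1-e^{-\sqrt n}$, using $n^{O(L^2/\eps^2)}$ value queries.
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:lower}
There is an absolute constant $L$ such that the following holds for even $n$. Suppose an algorithm finds a $\frac1{100n}$-approximate fixed point of $G\circ Q$ with probability $0.9$, for every $L$-Lipschitz $G:\cB\to\cB$. Then it makes $2^{\Omega(n)}$ value queries.
\end{theorem}

The upper bounds hold for each $G$. They therefore hold for every distribution on such maps that is invariant under the corresponding rotations. Here are two applications.

\begin{corollary}[Gaussian vector fields]\label{cor:gauss}
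Fix reals $c_0,\dots,c_d$. Let $F_i(x)=n^{-1/2}\sum_{k\le d}c_k\langle T_{i,k},x^{\otimes k}\rangle$, where all tensor entries are independent standard Gaussians. For an absolute $c>0$ and large $n$, an $n^{-c}$-solution of VI for $F$ can be found in polynomial time with probability $1-2e^{-\sqrt n}$.
\end{corollary}

\begin{proof}
Let $G$ have the stated law. By the standard net argument, a Gaussian tensor of fixed order has injective norm $O(\sqrt n)$ with probability $1-e^{-2n}$. So $G$ satisfies both assumptions with $L=O(1)$, except with probability $e^{-n}$. Its rotated instance has the same law as $G$. Apply Theorem~\ref{thm:time} with $m=\lfloor n^{1/3}\rfloor$.
\end{proof}

This includes the regime in which such fields have exponentially many equilibria on the sphere in expectation~\cite{Fyo16}.

\begin{corollary}[Continuous games]
Consider a two-player game on $\cB\times\cB$ with $L$-Lipschitz best-response maps $\beta_1,\beta_2$. Suppose the second player's payoff is evaluated at $Qx$ in place of the first player's strategy $x$. For $n\ge(L/\eps)^{O(1)}$, one can find, with probability $1-e^{-\sqrt n}$ and $n^{O(L^4/\eps^2)}$ best-response queries, a profile in which each strategy is within $\eps$ of the best response.
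\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:query} to $G=\beta_1\circ\beta_2$ and output $(x,\beta_2(Qx))$.
\end{proof}

Without the rotation this task needs $2^{\Omega(n)}$ queries, as the case $\beta_1=\mathrm{id}$ shows.

\begin{remark}[Scope]
A random rotation is not a small perturbation. As explained above, no uniformly small perturbation could give these bounds. Theorem~\ref{thm:query} bounds queries only, and we leave open whether one rotation suffices for polynomial time. Theorem~\ref{thm:time} reaches accuracy $n^{-c}$ but not arbitrary precision. Its algorithm is a randomized homotopy; we make no claim about the length of the classical path studied in~\cite{ADDYZ}.
\end{remark}

\subsection{Proof Overview for Theorem~\ref{thm:time}}

For a suitable radius $r$ and multiplier $\lambda$, we solve $F(x)\approx\lambda x$ on the sphere $\|x\|=r$. The homotopy removes Gaussian smoothing gradually:
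\[
F_q(x)=\E\, F\bigl(x+r\sqrt{1-q}\,g\bigr),\qquad g\sim N(0,I/n),\quad q\in[0,1].
\]
We maintain $F_q(x)\approx\lambda x$ and $\|x\|=r\sqrt q$ by taking mutually orthogonal steps. Let $s(q)$ be the typical root-mean-square singular value of $J_{F_q}$. It is nondecreasing in $q$.

While $s(q)<\lambda$, stepping along the residual makes progress. Once $s(q)\ge\lambda$, that iteration stops contracting. At this same threshold, however, the matrix $\lambda I-J_{F_q}(x)$ acquires a \emph{linear number} of small singular values. The approximate solution set then has $\Omega(n)$ tangent directions, and we follow a random one. The classical analysis must keep the path away from singular Jacobians, whereas our method needs them.

The difficulty is the second-order error. There are $T$ steps of length about $T^{-1/2}$, so Taylor's theorem only bounds the total error by a constant. This error would cancel against the reduction in smoothing if the steps were isotropic, but they lie in a small subspace. We show that they look isotropic \emph{to each block}. The algorithm learns $Q_j$ only on a subspace of dimension $O(Tn/m)$, a random step is nearly orthogonal to that subspace, and $Q_j$ sends the rest of the step in a uniformly random direction. The resulting error is of order $1/m$ per block, and so of order $1/\sqrt m$ in total.

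\subsection{Proof Overview for Theorem~\ref{thm:query}}

The known hard instances hide their solutions in a region that random queries never reach. We show that after a rotation there are solutions at typical points. For \emph{any} measurable self-map $\phi$ of the sphere, the volume of $\{y:Q\phi(y)\approx y\}$ has second moment at most $O(n)$ times its squared mean. Concentration on $SO(n)$ turns this into a lower bound on the volume with high probability. A Lipschitz map can be learned from polynomially many queries outside a set of exponentially small measure. Comparing volumes shows that almost all solutions of the learned map avoid this set.

\subsection{Further Related Work}

The closest algorithmic work is by Montanari and Subag~\cite{MS23,MS24}, who solve systems of independent isotropic Gaussian equations on the sphere. Walking from the origin to the sphere by orthogonal steps is an idea of Subag~\cite{Sub21}. Its martingale form is due to Montanari~\cite{Mon19}, and two-phase versions appear in~\cite{Sel24,MS23}. We use this architecture, together with conditioning in the style of Bolthausen~\cite{Bol14}. Those analyses need Gaussian disorder. Here each block is an adversarial map into $n/m$ dimensions, and the algorithm succeeds for all base maps, with no threshold condition.

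Definition~\ref{def:model} is a real, block version of the rigid model~\cite{Lai20,BCL23}, which uses one unitary matrix per complex polynomial. Theorem~\ref{thm:query} uses low-degree learning~\cite{LMN93} and Frieze's combination of a second moment bound with concentration~\cite{Fri90}.

In the worst case, recent polynomial-time fixed point algorithms concern contractive or nonexpansive maps~\cite{DFZ26,Fea26}, while the recent proof of the PCP-for-PPAD conjecture~\cite{OAI26} strengthens the known hardness at constant accuracy.

\paragraph{Organization.}
Section~\ref{sec:prelim} records two standard inequalities. Sections~\ref{sec:query}, \ref{sec:time} and~\ref{sec:lower} prove Theorems~\ref{thm:query}, \ref{thm:time} and~\ref{thm:lower}, respectively.

\section{Preliminaries}\label{sec:prelim}

The letter $g$, with or without indices, denotes an $N(0,I_n/n)$ vector. We write $\mu$ for the uniform probability measure on $\Sph=\Sph^{n-1}$. The symbols $c$ and $O(\cdot)$ involve only absolute constants.

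Let $f$ be a real $A$-Lipschitz function of one of the following: a tuple of independent copies of $g$; a uniform point of $\Sph$; or a tuple of independent Haar rotations, with the $\ell_2$-sum of Frobenius distances. Then
\begin{equation}\label{eq:conc}
\Prob\bigl[|f-\E f|\ge t\bigr]\le2\exp(-cnt^2/A^2).
\end{equation}
See~\cite{Led01} and~\cite[Theorem~5.17]{Mec19}. For an $A$-Lipschitz map $f:\R^n\to\R^k$, the Gaussian Poincar\'e inequality gives
\begin{equation}\label{eq:poin}
\E\|f(g)-\E f(g)\|^2\le\frac1n\,\E\|J_f(g)\|_F^2\le\frac kn A^2 .
\end{equation}

\section{Fixed Point Computation after One Rotation}\label{sec:query}

Let $\capm(\rho)=\mu\{y:\|y-e\|\le\rho\}$ for a unit vector $e$. The derivative of $\capm$ is proportional to $\rho^{n-2}(1-\rho^2/4)^{(n-3)/2}$. Hence, for $n\ge3$,
\begin{equation}\label{eq:cap}
\capm(\rho+t)\le(1+t/\rho)^{n}\capm(\rho).
\end{equation}

\subsection{The Volume of the Solution Set}

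\begin{lemma}\label{lem:volume}
Let $\phi:\Sph\to\Sph$ be measurable and let $0<t\le\rho\le1$. Suppose $nt^2$ exceeds a large absolute multiple of $\log(n/\rho)$. With probability at least $1-2e^{-cnt^2}$,
\[
\mu\{y:\|Q\phi(y)-y\|\le\rho+t\}\ge\tfrac12\capm(\rho).
\]
\end{lemma}

\begin{proof}
Put $Z(Q)=\mu\{y:\|Q\phi(y)-y\|\le\rho\}/\capm(\rho)$. For each $y$ the point $Q\phi(y)$ is uniform, so $\E Z=1$.

\emph{An angle density.} Let $\theta\le\pi/3$ be the angular radius of a cap of radius $\rho$. Then $\sin\theta\ge\rho/2$. Fix $a,a'\in\Sph$, and let $w,w'$ be independent and uniform in the caps around them. We claim that the angle between $w$ and $w'$ has density at most $2n/\rho$.

Given $w$, this density at $\alpha$ is the $(n-2)$-dimensional area of the slice of the second cap by the hyperplane $\langle w,\cdot\rangle=\cos\alpha$, divided by the volume of the cap. The cap lies in the Euclidean ball of radius $\sin\theta$ centered at $(\cos\theta)a'$. Intersect this ball with $\cB$ and with the hyperplane. The result is a convex set whose relative boundary contains the slice. Surface area is monotone on convex sets, so the slice has area at most $|\Sph^{n-2}|\sin^{n-2}\theta$. The cap has volume
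\[
|\Sph^{n-2}|\int_0^\theta\sin^{n-2}\alpha\,d\alpha\ \ge\ |\Sph^{n-2}|\,\frac{\sin^{n-1}\theta}{n-1}.
\]
The claim follows.

\emph{The second moment.} The pair $(Qw,Qw')$ has density
\[
k_{a,a'}(y,y')=\Prob\bigl[\|Qa-y\|\le\rho,\ \|Qa'-y'\|\le\rho\bigr]\big/\capm(\rho)^2
\]
with respect to $\mu\otimes\mu$. This function is continuous and depends only on the angle $\alpha(y,y')$. Let $p(\alpha)$ be the density of the angle between two independent uniform points. Since $Q$ preserves angles, the claim gives $k_{a,a'}(y,y')\le(2n/\rho)/p(\alpha(y,y'))$ for all $a,a'$ and all $y'\ne\pm y$. Therefore
\[
\E Z^2=\iint k_{\phi(y),\phi(y')}(y,y')\,d\mu(y)\,d\mu(y')\le\frac{2n}\rho\int_0^\pi\frac{p(\alpha)}{p(\alpha)}\,d\alpha=\frac{2\pi n}\rho .
\]

\emph{Concentration.} By the Paley--Zygmund inequality, $\mathcal A=\{Q:Z(Q)\ge1/2\}$ has measure at least $\rho/(8\pi n)$. Let $f(Q)$ be the Frobenius distance from $Q$ to $\mathcal A$. It vanishes on $\mathcal A$, so \eqref{eq:conc} gives $\E f=O(\sqrt{\log(n/\rho)/n})\le t/2$. Applying \eqref{eq:conc} again, with probability $1-2e^{-cnt^2}$ some $Q'\in\mathcal A$ satisfies $\|Q-Q'\|\le t$. Every $y$ counted by $Z(Q')$ then has $\|Q\phi(y)-y\|\le\rho+t$.
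\end{proof}

\subsection{Learning the Map}

\begin{lemma}\label{lem:learn}
Let $\mathcal L$ be the class of $L$-Lipschitz maps $\Sph\to\R^n$ bounded by $L$, and let $0<\eta\le1$. From $n^{O(L^2/\eta^2)}$ queries to $f\in\mathcal L$, one can produce $H\in\mathcal L$ with $\|f-H\|_{L^2(\mu)}\le7\eta$, with probability at least $1-e^{-n/2}$.
\end{lemma}

\begin{proof}
Expand $f=\sum_kf_k$ in spherical harmonics. The Dirichlet energy is
\[
\sum_kk(k+n-2)\|f_k\|_{L^2}^2\le(n-1)L^2 .
\]
So for $d=\lceil L^2/\eta^2\rceil$, the part $f_{\le d}$ is within $\eta$ of $f$. The scalar harmonics of degree at most $d$ span a space of dimension $M\le(n+1)^d$. Its reproducing kernel $\mathcal K$ satisfies $\|\mathcal K(y,\cdot)\|_{L^2}^2=M$.

Query $N=\lceil nML^2/\eta^2\rceil$ uniform points $y_i$ and put $P=\frac1N\sum_if(y_i)\mathcal K(y_i,\cdot)$. Then $\E P=f_{\le d}$ and $\E\|P-f_{\le d}\|_{L^2}\le L\sqrt{M/N}\le\eta$. Changing one sample changes this norm by at most $2L\sqrt M/N$. By McDiarmid's inequality, $\|P-f\|_{L^2}\le3\eta$ with probability $1-e^{-n/2}$.

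The class $\mathcal L$ is compact in $L^2$. Fix a finite $\eta$-net inside it and return the element $H$ closest to $P$. Then $\|H-P\|_{L^2}\le4\eta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:query}}

Let $\eta=\eps/40$ and $\rho=\eta/L$. For $r\in[0,1]$ put $f(y)=G(ry)$ and $\ell=\ell(r)=\int\|f\|\,d\mu$. We first show how to find $u\in\Sph$ with
\begin{equation}\label{eq:goal}
\|F(ru)-\ell(r)u\|\le18\eta .
\end{equation}

Draw a Haar rotation $R$, and apply Lemma~\ref{lem:learn} to $u\mapsto F(rRu)=f(Uu)$, where $U=QR$. Call the output $H'$ and put $H=H'\circ U^{-1}$. The rotation $U$ is independent of $Q$, and hence so is $H$. Condition on $H$ and assume that $\|f-H\|_{L^2}\le7\eta$. Let $\phi=H/\|H\|$, with $\phi=e_1$ where $H=0$. The algorithm can evaluate $\phi(Qu)$ without further queries, because $H(Qu)=H'(R^{-1}u)$.

Pointwise,
\[
\|f-\ell\phi\|\le2\|f-H\|+\bigl|\|f\|-\ell\bigr| .
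\]
The right side is $5L$-Lipschitz and has mean at most $14\eta+O(L/\sqrt n)\le15\eta$. Let $\mathrm{Bad}$ be the set where it exceeds $16\eta$. By \eqref{eq:conc}, $\mu(\mathrm{Bad})\le2e^{-an}$ with $a=c\rho^2\le1$.

Put $t=a\rho/4$ and $\Sigma=\{y:\|Q\phi(y)-y\|\le\rho+t\}$. The algorithm chooses $u$ uniformly from
\[
\{u:\|\phi(Qu)-u\|\le\rho+t\}=Q^{-1}\Sigma ,
\]
or arbitrarily if this set is null. The set $\mathrm{Bad}$ does not depend on $Q$. So \eqref{eq:cap} gives
\[
\E\,\mu(\Sigma\cap\mathrm{Bad})=\mu(\mathrm{Bad})\capm(\rho+t)\le2e^{-3an/4}\capm(\rho).
\]
By Lemma~\ref{lem:volume}, $\mu(\Sigma)\ge\capm(\rho)/2$ except with probability $2e^{-cnt^2}$. Hence $Qu\in\Sigma\setminus\mathrm{Bad}$, except with probability $2e^{-cnt^2}+4e^{-3an/4}$. In that case $\|f(Qu)-\ell u\|\le16\eta+2\rho\ell\le18\eta$, which is \eqref{eq:goal}.

For VI, take $r=1$. Then $\|F(u)\|-\langle F(u),u\rangle\le36\eta\le\eps$.

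For FP, the function $\ell(r)-r$ is $2L$-Lipschitz, nonnegative at $0$ and nonpositive at $1$. So a grid of mesh at most $\eta/L$ contains a radius with $|\ell(r)-r|\le\eta$. For this radius \eqref{eq:goal} gives $\|F(ru)-ru\|\le19\eta$. Run the procedure for every grid radius, query each candidate $ru$, and return the best.

In both cases the failure probability is $O(\exp(-cn(\eps/L)^6))$, which is at most $e^{-\sqrt n}$ when $\cC$ is large. \qed

\section{A Polynomial-Time Path-Following Method}\label{sec:time}

We first treat maps defined on all of $\R^n$. Section~\ref{sec:final} reduces Theorem~\ref{thm:time} to this case.

\begin{theorem}\label{thm:core}
Let $G:\R^n\to\R^n$ be bounded by $L$ and $L$-Lipschitz, with an $L$-Lipschitz Jacobian. Let $\eta$ be at most a small absolute constant, and let $(L/\eta)^{\cC}\le m\le n^{1/3}$ for a large absolute $\cC$. With probability $1-e^{-\sqrt n}$, Algorithm~\ref{alg} returns $r\in(0,1]$, $\lambda>0$ and $x$ such that
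\[
\|x\|=r,\qquad\|F(x)-\lambda x\|=O(\eta).
\]
In VI mode, $r=1$ and $\lambda\le\sup\|G\|+2\eta$. In FP mode, where $\sup\|G\|\le1$, we have $|\lambda r-r|\le2\eta$.
\end{theorem}

The parameters are
\[
T=\Bigl\lceil\frac{3L^2}{\eta^2}\Bigr\rceil,\quad
\kappa=\frac\eta{\sqrt T},\quad
\zeta=\frac{\kappa^4}{200L^3},\quad
\delta=\frac{\zeta^2}3,\quad
\gamma=\frac{\zeta^4\eta}T,\quad
\frac1h=\Bigl\lceil\Bigl(\frac{10L^2}{\gamma\eta^2}\Bigr)^2\Bigr\rceil,\quad
S=\Bigl\lceil\frac{4L^2}{h^2}\Bigr\rceil .
\]
We write $\mathsf P$ for any quantity bounded by a fixed power of $L/\eta$, where the power does not depend on $\cC$. By choosing $\cC$ large, we may assume that $m$ exceeds any given $\mathsf P$. Note also that $n/m\ge m^2$.

An event is \emph{overwhelming} if it fails with probability at most $\exp(-n/(m\mathsf P))$. We use at most $m\mathsf P$ such events. All of them hold together with probability at least $1-e^{-\sqrt n}$.

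\subsection{The Homotopy and the Algorithm}

\subsubsection{Smoothing}

For $r\in(0,1]$ and $q\in[0,1]$, let $G_q(z)=\E\,G(z+r\sqrt{1-q}\,g)$, with blocks $G_{j,q}$. This map obeys the same three bounds as $G$. Define $F_q$ from $F$ in the same way. By rotation invariance, $F_q(x)=(G_{j,q}(Q_jx))_j$, and $F_1=F$.

Let $Z_q$ be a Brownian motion with covariance $r^2qI/n$, and put
\[
\xi(q)=\E\|G_q(Z_q)\|^2,\qquad s(q)^2=\tfrac1n\,\E\|J_{G_q}(Z_q)\|_F^2 .
\]
Both $G_q(Z_q)$ and $J_{G_q}(Z_q)$ are martingales. It\^o's isometry and the smoothness of $G$ give
\begin{equation}\label{eq:xi}
\xi'(q)=r^2s(q)^2\le L^2,\qquad s(q)\le s(q')\le s(q)+2L\sqrt{q'-q}\quad(q\le q').
\end{equation}
For fixed $q$, the value $\xi(q)$ is $2L^2$-Lipschitz in $r$.

\subsubsection{Oracle Estimates and What They Reveal}\label{sec:est}

Every estimate uses separate Gaussian samples for each block.

To estimate $F_q(x)$ and $J=J_{F_q}(x)$, do the following for each $j$. Query $S$ independent points $x+r\sqrt{1-q}\,g$, keep only block $j$ of the answers, and average. Call the results $\widehat F_q(x)$ and $\widehat J$. Both $\|\widehat F_q(x)-F_q(x)\|$ and $\|\widehat J-J\|_F/\sqrt n$ have mean at most $L/\sqrt S$; for the first, use \eqref{eq:poin}. Both are $L$-Lipschitz in the samples.

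To estimate $\xi(q)$, use $\widehat\xi(q)=\sum_j\langle F_j(z_j),F_j(z_j')\rangle$, where $F_j$ is block $j$ of $F$. Here the $(z_j,z_j')$ are independent pairs of $N(0,r^2I/n)$ vectors with correlation $q$. This estimate is unbiased and $O(L^2\sqrt m)$-Lipschitz in the samples.

By \eqref{eq:conc}, each of the following is overwhelming:
\begin{equation}\label{eq:est}
\|\widehat F_q(x)-F_q(x)\|\le h,\qquad\|\widehat J-J\|_F\le h\sqrt n,\qquad|\widehat\xi(q)-\xi(q)|\le h^2 .
\end{equation}

The algorithm keeps the estimates and discards the samples. A sample $g$ for block $j$ affects the estimates only through $Q_jg$. These rotated samples are independent Gaussians, and they are independent of all the rotations. We therefore treat them as external randomness. Then $\widehat\xi$ is independent of the rotations. Block $j$ of $\widehat F_q(x)$ depends on $Q_j$ only through $Q_jx$. Block $j$ of $\widehat J$ equals $\widehat A_jQ_j$, where the $n_j\times n$ matrix $\widehat A_j$ also depends on $Q_j$ only through $Q_jx$.

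Define the \emph{history} to consist of the rotated samples, the step directions $v$, their images $Q_jv$, and the matrices $\widehat A_jQ_j$ obtained so far. Let $E_j$ be the span of these directions and of the rows of these matrices. Each observation applies $Q_j$ or $Q_j^\top$ to vectors determined by the earlier history and fresh coins. So, by induction and invariance of Haar measure:
\begin{quote}
$(\ast)$ Given the history, $Q_1,\dots,Q_m$ are independent, and $Q_j$ is Haar distributed conditioned on its restriction to $E_j$.
\end{quote}
The algorithm will take at most $2T$ steps and estimate at most $T$ Jacobians. Thus $\dim E_j\le4Tn/m$.

Let $v$ be a new unit direction, and let $a_j$ be the image under $Q_j$ of the projection of $v$ onto $E_j$. By $(\ast)$ we may write
\begin{equation}\label{eq:couple}
Q_jv=a_j+\sqrt{1-\|a_j\|^2}\;\frac{g_j''}{\|g_j''\|}.
\end{equation}
Here $g_1,\dots,g_m$ are independent of one another, of $v$ and of the history, and $g_j=g_j'+g_j''$ is the decomposition along $Q_jE_j$ and its orthogonal complement. After the step we add the $g_j$ to the history. This preserves $(\ast)$, since $g_j'$ and $\|g_j''\|$ carry no further information about the rotations.

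\subsubsection{Choosing the Radius and the Multiplier}

For a given $r$, compute $\widehat\xi$ on $\{0,h,\dots,1\}$ and interpolate linearly. Then $|\widehat\xi-\xi|\le2L^2h\le\gamma^2/2$ on $[0,1]$. Let
\[
\Lambda=\Lambda(r)=\min_{q\in\{h,2h,\dots,1\}}\frac{\widehat\xi(q)+\eta^2}q ,
\]
let $q_*$ be a minimizer, and put $\lambda=\sqrt\Lambda/r$. By construction,
\begin{equation}\label{eq:tangent}
\widehat\xi(q)+\eta^2\ge\Lambda q\ \text{ on }[0,1],\ \text{ with equality at }q_*,\qquad \eta^2/2\le\Lambda\le2L^2 .
\end{equation}
In VI mode, take $r=1$. In FP mode, take the smallest $r\in\{1,1-h,1-2h,\dots\}\cap[\eta,1]$ with $\Lambda(r)\le r^2+2\eta^2$.

\begin{lemma}\label{lem:param}
The radius is well defined, and $\lambda$ satisfies the bounds in Theorem~\ref{thm:core}. If $q_*<1$, then $s(q)\ge\lambda-\gamma$ for all $q\ge q_*$.
\end{lemma}

\begin{proof}
Taking $q=1$ gives $\Lambda(1)\le\sup\|G\|^2+2\eta^2$. This proves the bound in VI mode. It also shows that $r=1$ is eligible in FP mode.

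In FP mode, $\sqrt\Lambda\le r+2\eta$ by the choice of $r$. If $r$ is the smallest grid radius, then $r\le2\eta$, so $\sqrt\Lambda\ge r-2\eta$. Otherwise $\Lambda(r-h)>(r-h)^2+2\eta^2$. By \eqref{eq:tangent}, every minimizer $q_*$ is at least $\eta^2/(4L^2)$. Hence $|\Lambda(r)-\Lambda(r-h)|\le16L^4h/\eta^2$, and so $\Lambda(r)\ge r^2$. In both cases $|\lambda r-r|\le2\eta$.

If $q_*<1$, then \eqref{eq:xi}, \eqref{eq:est} and \eqref{eq:tangent} give
\[
r^2s(q_*+h)^2\,h\ge\xi(q_*+h)-\xi(q_*)\ge\Lambda h-2h^2 .
\]
Thus $s(q_*)\ge\lambda-\sqrt{2h}/\eta-2L\sqrt h\ge\lambda-\gamma$. Finally, $s$ is nondecreasing.
\end{proof}

Define a schedule by $q_0=0$ and
\begin{equation}\label{eq:sched}
p_{k+1}=\frac{\widehat\xi(q_k)+2\eta^2}\Lambda,\qquad q_{k+1}=\min\{p_{k+1},q_*\},\qquad t_{k+1}=r\sqrt{q_{k+1}-q_k}.
\end{equation}
Stop at the first $K$ with $q_K=q_*$. By \eqref{eq:tangent}, $p_{k+1}\ge q_k+\eta^2/\Lambda$. Hence $1\le K\le T$.

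\begin{algorithm}[H]
\caption{Randomized path following}\label{alg}
\begin{algorithmic}[1]
\State Compute $r,\lambda,q_*$ and the schedule \eqref{eq:sched}; set $x_0\gets0$
\State Choose $b\perp\widehat F_0(0)$ with $\|b\|^2=2\eta^2$; set $y_0\gets\widehat F_0(0)+b$ and $d_0\gets y_0$
\For{$k=1,\dots,K$}\Comment{Corrector phase}
\State $v_k\gets$ the normalized projection of $d_{k-1}$ onto $\{v_1,\dots,v_{k-1}\}^\perp$
\Statex\hspace{4em}(any unit vector of that space if the projection is zero)
\State $x_k\gets x_{k-1}+t_kv_k$; \ $y_k\gets\widehat F_{q_k}(x_k)+b$; \ $d_k\gets y_k-y_{k-1}$
\EndFor
\State $x\gets x_K$; \ $q\gets q_*$; \ $\Delta\gets(1-q_*)/T$; \ $t\gets r\sqrt\Delta$
\While{$q<1$}\Comment{Predictor phase}
\State Compute the estimate $\widehat J$ of $J_{F_q}(x)$
\State $V_0\gets$ the span of the $\lceil2\delta n\rceil$ least right singular vectors of $\lambda I-\widehat J$
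\State $V\gets$ the vectors of $V_0$ orthogonal to all earlier step directions
\State Draw a uniform unit vector $v\in V$; set $x\gets x+tv$ and $q\gets q+\Delta$
\EndWhile
\State\Return $r,\lambda,x$
\end{algorithmic}
\end{algorithm}

All steps are orthogonal, so $\|x\|=r\sqrt q$ throughout. Also $\dim V\ge2\delta n-2T\ge\delta n$.

\subsection{Analysis of the Corrector Phase}

From now on we condition on $\widehat\xi$. This fixes $r$, $\lambda$ and all the times used by the algorithm.

\begin{lemma}\label{lem:phase1}
Outside the failure of at most $m\mathsf P$ overwhelming events, $\|F_{q_*}(x_K)-\lambda x_K\|=O(\eta)$.
\end{lemma}

\begin{proof}
In this phase $E_j=\operatorname{span}(v_1,\dots,v_{k-1})$ before step $k$. So \eqref{eq:couple} holds with $a_j=0$. Call its Gaussian vectors $g_{j,k}$. Since $\dim E_j\le T$, it is overwhelming that
\[
\|Q_jv_k-g_{j,k}\|\le\|g_{j,k}'\|+\bigl|1-\|g_{j,k}''\|\bigr|\le\frac\gamma{LT\sqrt m}.
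\]
Define
\[
M_k=\Bigl(G_{j,q_k}\Bigl(\sum_{l\le k}t_lg_{j,l}\Bigr)\Bigr)_{j\le m}.
\]
Then $\|F_{q_k}(x_k)-M_k\|\le\gamma$. The sequence $M_k$ is a martingale with $\E\|M_k\|^2=\xi(q_k)$, and $M_k$ is $L$-Lipschitz in the Gaussians. By \eqref{eq:conc}, it is overwhelming that $\|M_k-M_{k-1}\|$ is within $\gamma$ of $\sqrt{\xi(q_k)-\xi(q_{k-1})}$.

The directions $v_1,\dots,v_k$ are determined before the $g_{j,k}$ are drawn. So for $l\le k$, the quantity $\langle M_k-M_{k-1},v_l\rangle$ has conditional mean zero, and it is overwhelming that its absolute value is at most $\gamma/T$.

Consequently, for $1\le k\le K$, the projection of $d_k$ onto $\operatorname{span}(v_1,\dots,v_k)$ has norm $O(\gamma)$, and
\[
\|d_k\|=\bigl(\widehat\xi(q_k)-\widehat\xi(q_{k-1})\bigr)_+^{1/2}+O(\gamma).
\]
Also $\|d_0\|=(\widehat\xi(0)+2\eta^2)^{1/2}+O(\gamma)$. Put $\alpha_k=\sqrt{\Lambda(p_{k+1}-q_k)}$. Since $p_k=q_k$ for $1\le k<K$, the schedule \eqref{eq:sched} gives
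\[
\|d_k-\alpha_kv_{k+1}\|=O(\gamma)\qquad(0\le k<K).
\]
For $k\le K-2$ we have $\alpha_k=\lambda t_{k+1}$. Summing the $d_k$ yields
\[
\|y_K-\lambda x_K\|\le(\alpha_{K-1}-\lambda t_K)+\|d_K\|+O(T\gamma).
\]
Here $\alpha_{K-1}\ge\lambda t_K$, and the equality in \eqref{eq:tangent} gives
\[
(\alpha_{K-1}-\lambda t_K)^2\le\alpha_{K-1}^2-\lambda^2t_K^2=\Lambda(p_K-q_*)=\eta^2-\bigl(\widehat\xi(q_K)-\widehat\xi(q_{K-1})\bigr).
\]
The left side is nonnegative and $\xi$ is nondecreasing. So the last difference of $\widehat\xi$ lies in $[-\gamma^2,\eta^2]$. Hence both $\alpha_{K-1}-\lambda t_K$ and $\|d_K\|$ are $O(\eta)$. Finally, $\|y_K-F_{q_*}(x_K)\|\le\|b\|+h=O(\eta)$.
\end{proof}

\subsection{Small Singular Values along the Path}

Write $\tau=\frac1n\tr$ and, for an $n\times n$ matrix $X$,
\[
\Psi(X)=\tau\bigl((X^\top X+\zeta^2I)^{-1}\bigr).
\]
By the Hoffman--Wielandt inequality for singular values,
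\begin{equation}\label{eq:psi}
|\Psi(X)-\Psi(X')|\le\zeta^{-3}\|X-X'\|_F/\sqrt n .
\end{equation}
If $X$ has $N$ singular values at most $\kappa$, then $\Psi(X)\le N/(n\zeta^2)+\kappa^{-2}$. Therefore
\begin{equation}\label{eq:count}
\Psi(X)\ge2\kappa^{-2}\quad\Longrightarrow\quad N\ge\zeta^2n=3\delta n .
\end{equation}

We begin with a Gaussian matrix. The proof is a resolvent computation of the kind used for the circular law.

\begin{lemma}\label{lem:gauss}
Let $D$ be symmetric with $\|D\|\le L$, and put $\sigma^2=\tau(D^2)$. Let $W$ have independent $N(0,1/n)$ entries. If $0\le\nu\le\sigma$, then $\E\,\Psi(\nu I-DW)\ge8\kappa^{-2}$.
\end{lemma}

\begin{proof}
Put $X=\nu I-DW$ and $\bar\Psi=\E\Psi(X)$. If $\sigma\le\kappa/5$, Jensen's inequality gives $\bar\Psi\ge(\nu^2+\sigma^2+\zeta^2)^{-1}\ge8\kappa^{-2}$. So assume $\sigma>\kappa/5$. Define
\[
B=(XX^\top+\zeta^2I)^{-1},\quad B'=(X^\top X+\zeta^2I)^{-1},\quad R=X^\top B,\quad u=\tau(D^2B),\quad w=\tau(D^2R).
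\]
Then $\tau(B)=\tau(B')=\Psi(X)$ and $u\le L^2\Psi(X)$. Also $\|B\|\le\zeta^{-2}$ and $\|R\|\le\zeta^{-1}$. Let $e_{ab}$ denote the matrix units. Differentiation with respect to $W_{ab}$ gives
\[
\partial B=BDe_{ab}R+R^\top e_{ba}DB,\qquad\partial R=-\zeta^2B'e_{ba}DB+RDe_{ab}R .
\]
Recall that $\sum_{a,b}e_{ba}Me_{ab}=(\tr M)I$ and $\sum_{a,b}e_{ab}Me_{ab}=M^\top$. Gaussian integration by parts then yields
\[
\E[W^\top DB]=\E[uR]+\tfrac1n\E[RD^2B],\qquad
\E[WR]=-\zeta^2\E[\Psi(X)DB]+\tfrac1n\E[DR^\top R].
\]
Substitute these into the identities $R=\nu B-W^\top DB$ and $\nu R-DWR=I-\zeta^2B$. Multiply by $D^2$ and apply $\tau$. Up to errors of size $\mathsf P/n$,
\[
\E[(1+u)w]=\nu\,\E u,\qquad\sigma^2=\nu\,\E w+\zeta^2\E[\Psi(X)\tau(D^4B)]+\zeta^2\E u .
\]
The function $u$ is $(\mathsf P/\sqrt n)$-Lipschitz in $W$, so its standard deviation is at most $\mathsf P/n$. We may therefore replace $u$ by $\bar u=\E u$ inside products. Using $\tau(D^4B)\le L^2u$, we obtain
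\[
\sigma^2\le\frac{\nu^2\bar u}{1+\bar u}+\zeta^2\bar u\,(1+L^2\bar\Psi)+\frac{\mathsf P}n .
\]
Since $\nu\le\sigma$ and $\bar u\le L^2\bar\Psi$, it follows that $\sigma^2\le\zeta^2(1+L^2\bar\Psi)^3+\mathsf P/n$.

Suppose $\bar\Psi<8\kappa^{-2}$. Then the first term on the right is at most $729\zeta^2L^6\kappa^{-6}<\kappa^2/50$. The second is also below $\kappa^2/50$. This contradicts $\sigma>\kappa/5$.
\end{proof}

The iterates depend on the rotations. We handle this by proving the bound at all points of the relevant sphere simultaneously.

\begin{lemma}\label{lem:land}
Fix $q$ with $s(q)\ge\lambda-\gamma$. With probability at least $1-e^{-n}$, every $x$ with $\|x\|=r\sqrt q$ satisfies $\Psi(\lambda I-J_{F_q}(x))\ge5\kappa^{-2}$.
\end{lemma}

\begin{proof}
\emph{Expectation at a fixed point.} Fix $x$, and put $z_j=Q_jx$ and $A_j=J_{G_{j,q}}(z_j)$. The row blocks of $J=J_{F_q}(x)$ are $A_jQ_j$. Let $\sigma^2=\frac1n\sum_j\|A_j\|_F^2$.

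As a function of $(z_j)_j$, the number $\sigma$ is $L\sqrt{2/m}$-Lipschitz. The $z_j$ are independent and uniform on a sphere, so they can be coupled with Gaussians such that $\E\|z_j-r\sqrt q\,g_j\|^2\le2/n$. With these Gaussians in place of the $z_j$, the second moment of $\sigma$ is exactly $s(q)^2$. Together with \eqref{eq:poin}, this gives $\E|\sigma-s(q)|=O(L/\sqrt n)$. So $\nu=\min\{\lambda,\sigma\}$ satisfies $\E|\lambda-\nu|\le\gamma+O(L/\sqrt n)$.

Condition on the $z_j$. We can realize $Q_j$ by taking an independent Haar rotation $Q_j'$ and composing it with the planar rotation that carries $Q_j'x$ to $z_j$. Then $\|A_j(Q_j-Q_j')\|_F\le3L$.

Next, $A_jQ_j'$ has the law of $D_jO_j$, where $D_j=(A_jA_j^\top)^{1/2}$ and $O_j=(W_jW_j^\top)^{-1/2}W_j$. Here $W_j$ is an $n_j\times n$ matrix of independent $N(0,1/n)$ entries. Moreover,
\[
\E\|O_j-W_j\|_F^2\le\E\|W_jW_j^\top-I\|_F^2=n_j(n_j+1)/n .
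\]
Let $D=\operatorname{diag}(D_j)$, and let $W$ be the stack of the $W_j$. Then $\tau(D^2)=\sigma^2$, and we have built a coupling with $\E\|J-DW\|_F^2/n=O(L^2m/n+L^2/m)=O(L^2/m)$. By Lemma~\ref{lem:gauss} and \eqref{eq:psi},
\[
\E\,\Psi(\lambda I-J)\ge8\kappa^{-2}-\zeta^{-3}\bigl(\gamma+O(L/\sqrt m)\bigr)\ge7\kappa^{-2}.
\]

\emph{Uniformity.} Changing $Q_j$ to $\widetilde Q_j$ changes block $j$ of $J$ by at most $2L\sqrt{n_j}\,\|Q_j-\widetilde Q_j\|_F$ in Frobenius norm. So $\Psi(\lambda I-J)$ is $O(L\zeta^{-3}/\sqrt m)$-Lipschitz in the rotations. By \eqref{eq:conc}, it falls below $6\kappa^{-2}$ with probability at most $2\exp(-c\,nm\,\zeta^6/L^2)$.

Take a $(\zeta^3/L)$-net of the sphere $\|x\|=r\sqrt q$ with at most $(3L/\zeta^3)^n$ points. Because of the factor $m$ in the exponent, a union bound over the net has failure probability at most $e^{-n}$. Finally, $\|J_{F_q}(x)-J_{F_q}(x')\|_F\le L\sqrt n\,\|x-x'\|$. So passing from the net to an arbitrary $x$ loses at most $1\le\kappa^{-2}$.
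\end{proof}

\subsection{Analysis of the Predictor Phase}

Consider one step from $(x,q)$ to $(x+tv,q+\Delta)$, and note that $t^2\le1/T$. Condition on the history up to and including the estimate $\widehat J$. Put $z_j=Q_jx$ and
\[
\Phi_j(w)=G_{j,q+\Delta}(z_j+tw)-G_{j,q}(z_j)-t\,J_{G_{j,q}}(z_j)\,w .
\]
With $J=J_{F_q}(x)$, the error of the linear prediction is exactly
\begin{equation}\label{eq:rem}
F_{q+\Delta}(x+tv)-F_q(x)-tJv=\bigl(\Phi_j(Q_jv)\bigr)_j .
\end{equation}
The map $\Phi_j$ is $2L$-Lipschitz, and its Jacobian is $Lt^2$-Lipschitz. The identity $G_{j,q}(z)=\E\,G_{j,q+\Delta}(z+tg)$ gives
\begin{equation}\label{eq:center}
\E\,\Phi_j(g)=0,\qquad\E\,J_{\Phi_j}(g)=0 .
\end{equation}

\begin{lemma}\label{lem:step}
Let $g_j$ be the Gaussians of \eqref{eq:couple}, and let $Y=(\Phi_j(g_j))_j$. Given the history, $\E Y=0$ and $\E\|Y\|^2\le2L^2/T^2$. Outside the failure of $O(m)$ overwhelming events, the vector \eqref{eq:rem} is within $4\gamma$ of $Y$.
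\end{lemma}

\begin{proof}
By \eqref{eq:center}, $\|J_{\Phi_j}(w)\|\le Lt^2\,\E\|w-g\|$. So \eqref{eq:poin} gives $\E\|\Phi_j(g)\|^2\le2L^2t^4n_j/n$. Summing over $j$ proves the claims about $Y$.

Put $\beta=4T/(\delta m)$. The vector $v$ is uniform on a sphere in a space of dimension at least $\delta n$, and $\dim E_j\le4Tn/m$. Hence both $w=a_j$ and $w=g_j'$ satisfy
\[
\E\|w\|^2\le\beta,\qquad\E\|w\|^4\le3\beta^2 .
\]
Both are independent of $g_j''$. We claim that for both choices of $w$,
\begin{equation}\label{eq:key}
\E\|\Phi_j(g_j''+w)-\Phi_j(g_j'')\|^2=O(L^2\beta^2).
\end{equation}
The Lipschitz bound alone would give $O(L^2\beta)$, which is too large to sum over $m$ blocks.

By Taylor's theorem, the difference in \eqref{eq:key} is within $L\|w\|^2$ of $J_{\Phi_j}(g_j'')w$. Fix $w$. By \eqref{eq:center}, the mean of this linear term satisfies
\[
\|\E\,J_{\Phi_j}(g_j'')w\|=\bigl\|\E[J_{\Phi_j}(g_j'')-J_{\Phi_j}(g_j)]\,w\bigr\|\le L\sqrt\beta\,\|w\| .
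\]
The map $g_j''\mapsto J_{\Phi_j}(g_j'')w$ is $L\|w\|$-Lipschitz and takes values in $\R^{n_j}$. By \eqref{eq:poin}, its variance is at most $(n_j/n)L^2\|w\|^2\le\beta L^2\|w\|^2$. Averaging over $w$ proves \eqref{eq:key}.

Apply \eqref{eq:key} with both choices of $w$ and sum over $j$. This shows that
\[
\bigl\|\bigl(\Phi_j(a_j+g_j'')-\Phi_j(g_j)\bigr)_j\bigr\|
\]
has mean $O(L\beta\sqrt m)=O(LT/(\delta\sqrt m))\le\gamma$. It is $O(L\sqrt m)$-Lipschitz in $v$ and in the $g_j$. Applying \eqref{eq:conc} first to the Gaussians and then on the sphere of $V$, it is overwhelming that this norm is at most $2\gamma$.

It remains to replace $a_j+g_j''$ by $Q_jv$. By \eqref{eq:couple},
\[
\|Q_jv-a_j-g_j''\|\le\|a_j\|^2+\bigl|1-\|g_j''\|\bigr| .
\]
We have $\E\|a_j\|^2\le\beta$ and $1-\beta\le\E\|g_j''\|^2\le1$, and $\beta$ is much smaller than $\gamma/(L\sqrt m)$. By \eqref{eq:conc} for the two norms, it is overwhelming that the right side is at most $\gamma/(L\sqrt m)$. Since each $\Phi_j$ is $2L$-Lipschitz, the replacement costs at most $2\gamma$ over all blocks.
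\end{proof}

\subsection{Final Analysis}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Lemma~\ref{lem:param} gives the bounds on $\lambda$. By Lemma~\ref{lem:phase1}, the residual $F_q(x)-\lambda x$ has norm $O(\eta)$ at $q=q_*$. If $q_*=1$ we are done.

Otherwise, Lemmas~\ref{lem:param} and~\ref{lem:land} apply at each of the $T$ predictor times. By \eqref{eq:est} and \eqref{eq:psi}, $\Psi(\lambda I-\widehat J)\ge2\kappa^{-2}$. By \eqref{eq:count}, the chosen direction satisfies $\|(\lambda I-\widehat J)v\|\le\kappa$. Also, $\|(J-\widehat J)v\|$ has mean at most $h/\sqrt\delta\le\gamma$ and is $2L\sqrt m$-Lipschitz in $v$. So it is overwhelming that it is at most $2\gamma$.

By \eqref{eq:rem}, step $k$ changes the residual by
\[
\bigl(\Phi_j(Q_jv)\bigr)_j+t(J-\widehat J)v-t(\lambda I-\widehat J)v .
\]
This is within $6\gamma+\kappa/\sqrt T$ of the vector $Y_k$ given by Lemma~\ref{lem:step}. Over $T$ steps, these deviations add up to at most $6T\gamma+\kappa\sqrt T=O(\eta)$.

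Let $\Sigma_k=Y_1+\dots+Y_k$. Given the history, $\E\|\Sigma_k\|^2\le\|\Sigma_{k-1}\|^2+2L^2/T^2$, and $\|\Sigma_k\|$ is $2L$-Lipschitz in the new Gaussians. So it is overwhelming that
\[
\|\Sigma_k\|\le\sqrt{\|\Sigma_{k-1}\|^2+2L^2/T^2}+\gamma .
\]
By induction, $\|\Sigma_T\|\le\sqrt{2L^2/T}+T\gamma=O(\eta)$. At $q=1$ we therefore have $\|F(x)-\lambda x\|=O(\eta)$ and $\|x\|=r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
Let $k=\lceil10L/\eps\rceil$ and $\omega(z)=(1+\|z\|^{2k})^{-1/(2k)}z$. This map sends $\R^n$ into $\cB$ and commutes with rotations. On $\cB$ it satisfies $\|\omega(z)-z\|\le1/k$. Direct differentiation shows that $\|J_\omega\|\le1$ and that $J_\omega$ is $O(k)$-Lipschitz.

Thus $G\circ\omega$ satisfies the hypotheses of Theorem~\ref{thm:core} with $O(kL)$ in place of $L$. Its rotated instance is $F\circ\omega$. Each query to $F\circ\omega$ or its Jacobian takes one query to $F$ or $J_F$ inside $\cB$.

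Run Algorithm~\ref{alg} on $F\circ\omega$, with $\eta$ a sufficiently small absolute multiple of $\eps$, and output $y=\omega(x)$. Then $\|F(y)-\lambda x\|\le\eps/4$ and $\|y-x\|\le1/k$. For FP,
\[
\|F(y)-y\|\le\eps/4+|\lambda r-r|+1/k\le\eps .
\]
For VI, we have $\|x\|=1$ and $\|F(y)\|\le2L$, so
\[
\|F(y)\|-\langle F(y),y\rangle\le\|F(y)\|-\langle F(y),x\rangle+2L/k\le\eps/2+\eps/5\le\eps .
\]
The algorithm makes $O(m(h^{-2}+TS))$ oracle calls and computes at most $T$ singular value decompositions. This gives the stated costs.
\end{proof}

\section{Lower Bound}\label{sec:lower}

We use Rubinstein's lower bound~\cite{Rub16}, transferred to the ball as in~\cite[Section~5]{ADDYZ}. It provides an absolute $\eps_0\in(0,1)$ for which bounded-error algorithms need $2^{\Omega(n)}$ value queries to find an $\eps_0$-approximate fixed point of an $O(1)$-Lipschitz map $H:\cB\to\cB$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
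Let $\eps=1/(100n)$, and assume $n$ is large enough that $\eps\le\eps_0/2$. Let $\chi$ equal $1$ on $[0,2]$, equal $0$ on $[3,\infty)$, and be linear in between. Given $H$, define
\[
d(z)=z-\chi(\|z\|)\,H(\Pi z),\qquad G(y)=\Pi\bigl(d(6y/\eps_0)\bigr).
\]
Then $G$ is an $O(1)$-Lipschitz self-map of $\cB$, and each of its values costs one query to $H$. Draw $Q$ and run the assumed algorithm on $G\circ Q$. If it succeeds with output $x$, then $y=Qx$ satisfies $\|G(y)-Q^\top y\|\le\eps$.

For even $n$, the eigenvalues of $Q$ are $e^{\pm i\theta}$ for $n/2$ angles $\theta\in[0,\pi]$. By Weyl's integration formula~\cite[Chapter~3]{Mec19}, these angles have intensity
\[
\frac1\pi\Bigl(1+2\sum_{j=1}^{n/2-1}\cos^2j\theta\Bigr)\le\frac n\pi .
\]
So with probability at least $0.99$, all of them exceed $2\eps$. Assume this event.

If $\|y\|\ge\eps_0/2$, then $G(y)=y/\|y\|$. Since $Q$ is a normal matrix,
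\[
\|G(y)-Q^\top y\|\ge\min_\theta\bigl|1-\|y\|e^{i\theta}\bigr|\ge\sin2\eps>\eps ,
\]
where the minimum is over the eigenangles. This is a contradiction.

Hence $\|y\|<\eps_0/2$, and so $\|G(y)\|\le\eps_0<1$. For $z=6y/\eps_0$ this means $\|d(z)\|\le\eps_0$. It follows that $\|z\|<2$ and $d(z)=z-H(\Pi z)$. The projection $\Pi$ is nonexpansive, so $\|\Pi z-H(\Pi z)\|\le\eps_0$. We have solved the worst-case instance $H$ with probability at least $0.89$, which requires $2^{\Omega(n)}$ queries.
\end{proof}

\end{document}
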